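\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\T}{\mathsf{T}}
\newcommand{\Ta}{\mathsf{T}_{\mathrm{a}}}
\newcommand{\Pw}{\mathsf{P}}
\newcommand{\LP}{\overline{\mathsf{P}}}
\newcommand{\LPs}{\overline{\mathsf{P}}_*}
\newcommand{\Sm}{\mathsf{S}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\es}{\varnothing}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}

\title[Weak Distributive Laws of the Lifted Powerset Monad]{Classifying the Weak Distributive Laws of the Lifted Powerset Monad over Itself}
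\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The powerset monad weakly lifts to the algebras of any nearly cartesian monad $\T$ on sets. Aristote showed that the lifted monad has a monotone weak distributive law over itself exactly when it preserves open morphisms, which holds for sets and compact Hausdorff spaces but fails in four other categories. We determine all its weak distributive laws over itself, for every $\T$ and without assuming monotonicity. Besides the trivial law there is at most one. It is monotone, and it exists exactly when $\T$ preserves binary unions and satisfies a choice principle. In that case either $\T$ has only unary operations and constants, or its affine part is the monad of $\kappa$-complete ultrafilters, where $\kappa$ is $\omega$ or strongly compact. In particular, sets and compact Hausdorff spaces are the only affine examples if and only if there is no strongly compact cardinal.
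\end{abstract}

\maketitle

\section{Introduction}

When computational effects are modeled by monads, combining two effects usually calls for a distributive law~\cite{Beck}. Already for two layers of non-determinism there is none: the powerset monad $\Pw$ does not distribute over itself~\cite{KS}. Garner~\cite{Garner} showed that dropping one of the four axioms is enough to obtain a \emph{weak} distributive law $\lambda^{\Pw/\Pw}\colon \Pw\Pw\Rightarrow\Pw\Pw$. His construction gives a monotone weak law $\lambda^{\T/\Pw}$ for every nearly cartesian monad $\T$ on $\cat{Set}$, and hence a weak lifting $\LP$ of $\Pw$ to the category $\cat{EM}(\T)$ of $\T$-algebras. For the ultrafilter monad $\beta$, the algebras form the category $\cat{KHaus}$ of compact Hausdorff spaces and $\LP$ is the Vietoris monad. Goy, Petri\c{s}an and Aiguier~\cite{GPA} proved that this monad also weakly distributes over itself.

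Aristote~\cite{Ari} asked whether this extends to other categories of algebras. His characterization says that a \emph{monotone} weak law $\LP\,\LP\Rightarrow\LP\,\LP$ exists if and only if $\LP$ preserves open morphisms. He gave counterexamples to this condition for complete join-semilattices ($\cat{JSL}$), convex spaces ($\cat{Conv}$), monoids ($\cat{Mon}$) and commutative monoids ($\cat{CMon}$), and concluded that such laws appear to be rare. This leaves two questions: which monads $\T$ satisfy the condition, and what happens if monotonicity is not required?

The closest work on the second question is that of Goncharov, Hofmann, Nora, Schr\"oder and Wild~\cite{GHNSW}, which takes place in $\cat{Set}$. They show that every extension of an accessible functor to relations is monotone, and that the powerset functor has exactly three extensions. We know of no earlier work on the first question beyond the examples of~\cite{GPA,Ari}. The goal of this article is to answer both.

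Section~\ref{sec:prelim} describes $\LP$ in terms of elements. Section~\ref{sec:monotone} shows that monotonicity is automatic. Section~\ref{sec:choice} introduces two conditions on $\T$ and shows that they suffice for a monotone law to exist, and Section~\ref{sec:necessity} shows that they are necessary. The classification is assembled in Section~\ref{sec:classification}.

Our main contributions are the following:
\begin{itemize}
\item every weak distributive law of $\LP$ over itself is either the trivial law $\E\mapsto\{\bigcup\E\}$ or the monotone one (Theorem~\ref{thm:dichotomy});
\item the monotone law exists if and only if $\T$ preserves binary unions and satisfies a choice principle, if and only if $\lambda^{\Pw/\Pw}$ weakly $\pi$-lifts to $\cat{EM}(\T)$; using non-empty subsets in either layer does not change the answer (Theorem~\ref{thm:main});
\item the accessible monads with this property are exactly the monads $M\times(-)+C$, and the affine ones are exactly the identity and the monads of $\kappa$-complete ultrafilters for $\kappa=\omega$ or $\kappa$ strongly compact (Corollary~\ref{cor:lists});
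\item the no-go results of~\cite{Ari} over $\LP$ hold for all non-trivial laws, monotone or not (Corollary~\ref{cor:nogo} and Remark~\ref{rem:radon}).
\end{itemize}

\section{Preliminary: Lifted Powerset Monads}\label{sec:prelim}

We use the axiom of choice freely, and write $1=\{*\}$ and $2=\{0,1\}$.

\subsection{Nearly Cartesian Monads}

Throughout, $\T$ is a \emph{nearly cartesian} monad on $\cat{Set}$: the functor preserves weak pullbacks, and the naturality squares of the multiplication $\mu$ are weak pullbacks. These are exactly the monads with a monotone weak distributive law over $\Pw$~\cite{Garner}. We exclude the terminal monad. The unit is then injective, and we regard $X$ as a subset of $\T X$. We also regard $\T U$ as a subset of $\T X$ when $U\subseteq X$.

We treat $t\in\T I$ as an operation. For a family $(a_i)_{i\in I}$ in an algebra $A$, we write $t(a_i)_i\in A$ for its value. A map $p\colon Z\to I$ has fibres $Z_i$. We say that $r\in\T Z$ \emph{lies over} $t$ when $\T p(r)=t$, and write $(\T Z)_t$ for the set of such $r$. The \emph{support} of $t$ is $\supp t=\{U\subseteq I\mid t\in\T U\}$, as for taut monads~\cite{Manes}. A property holds \emph{$t$-almost everywhere} ($t$-a.e.) when it holds on a member of $\supp t$. The elements of $\T\es$ are called \emph{constants}.

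\begin{lem}\label{lem:basic}\hfill
\begin{enumerate}
\item If $s\in\T X$ and $s'\in\T Y$ lie over the same element of $\T Z$, then some element of $\T(X\times_Z Y)$ lies over both. We call it an \emph{amalgam}.
\item $\supp t$ is a filter, and it is proper unless $t$ is a constant. The value $t(a_i)_i$ only requires the $a_i$ to be given $t$-a.e.
\item For $s_i\in\T X$ and $U\subseteq X$, we have $t(s_i)_i\in\T U$ if and only if $s_i\in\T U$ $t$-a.e. In particular $\T f(t)\in\T U$ if and only if $f(i)\in U$ $t$-a.e.
\end{enumerate}
\end{lem}
\begin{proof}
The first item is preservation of weak pullbacks. It implies that $\T$ preserves inverse images and binary intersections, which gives (2). The naturality square of $\mu$ along $U\subseteq X$ says that $\mu(\tau)\in\T U$ if and only if $\tau\in\T\T U$. Preservation of inverse images then gives (3).
\end{proof}

For $m\in\T1$ we write $\T_mX=(\T X)_m$. The \emph{affine part} of $\T$ is the submonad $\Ta=\T_*$. It consists of the operations satisfying $d(x)_i=x$, and $\Ta\es=\es$. The monad $\T$ is \emph{affine} when $\T=\Ta$.

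\subsection{Closed Subsets and Open Morphisms}

A subset of an algebra $A$ is \emph{closed} when it is stable under affine operations. The closure of $E$ is $\cl E=\{d(e)_{e\in E}\mid d\in\Ta E\}$. Singletons are closed, and so are images and preimages of closed sets under morphisms. The closure of $U\subseteq X$ in $\T X$ is $\Ta U$. For $t\in\T I$ and subsets $E_i\subseteq A$, let
\[
t(E_i)_i=\Bigl\{w(e)_{(i,e)}\Bigm| w\in\bigl(\T\textstyle\sum_iE_i\bigr)_t\Bigr\}.
\]
This is the semi-algebra structure that $\lambda^{\Pw/\Pw}$'s analogue $\lambda^{\T/\Pw}$ induces on $\Pw A$, and $\cl$ is the associated idempotent (see \cite[\S3.2]{Garner} and \cite[\S5.1]{Ari}). Hence $t(E_i)_i$ is closed and equal to $t(\cl E_i)_i$. The algebra $\LP A$ is the set of closed subsets of $A$ with these operations. The monad $\LP$ acts on morphisms by direct image, its unit is the singleton, and its multiplication is the union. The non-empty closed sets form a submonad $\LPs$, which is the weak lifting of the non-empty powerset monad.

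We will use the following facts, which are immediate from the formula.
\begin{itemize}
\item The set $t(E_i)_i$ is monotone in the $E_i$ and commutes with direct images under morphisms.
\item It contains $t(e_i)_i$ whenever $e_i\in E_i$ $t$-a.e., and it is non-empty exactly when $E_i\ne\es$ $t$-a.e.
\item For $p\colon Z\to I$ we have $t(Z_i)_i=(\T Z)_t$ in $\T Z$.
\item The closed subsets of a given closed set form a closed subset of $\LP A$.
\end{itemize}

A morphism $f\colon A\to B$ is \emph{open} when the square expressing that it is a morphism is a weak pullback \cite[Def.~5.5]{Ari}. By amalgamation, this means that
\begin{equation}\label{eq:open}
f^{-1}\bigl(t(b_i)_i\bigr)=t\bigl(f^{-1}(b_i)\bigr)_i\qquad\text{for all $t$ and all $(b_i)$.}
\end{equation}
For any function $g\colon X\to Y$ the morphism $\T g$ is open. So $t\mapsto(\T g)^{-1}(t)$ is a morphism $g^\dagger\colon\T Y\to\LP\T X$. It sends a generator $y$ to $\Ta X_y$, and it takes values in $\LPs\T X$ when $g$ is surjective.

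\subsection{Weak Distributive Laws}

Let $\Q$ be $\LP$ or $\LPs$, and let $\Sm$ be a monad on $\cat{EM}(\T)$. A \emph{weak distributive law} is a natural transformation $\lambda\colon\Sm\Q\Rightarrow\Q\Sm$ such that
\begin{gather*}
\lambda\circ\Sm\eta^\Q=\eta^\Q\Sm,\qquad
\lambda\circ\Sm\mu^\Q=\mu^\Q\Sm\circ\Q\lambda\circ\lambda\Q,\\
\lambda\circ\mu^\Sm\Q=\Q\mu^\Sm\circ\lambda\Sm\circ\Sm\lambda.\tag{$\mu^-$}
\end{gather*}
Kleisli arrows, i.e., morphisms $R\colon A\to\Q B$, compose as relations. We write $R'\cdot R$ for the composite, and identify a morphism $f$ with $a\mapsto\{f(a)\}$. Two Kleisli arrows out of a free algebra are equal when they agree on the generators. We have $(g'g)^\dagger=g^\dagger\cdot g'^\dagger$, and $\T g\cdot g^\dagger=\id$ for surjective $g$.

Put $\widehat R=\lambda\circ\Sm R$. Naturality and the first two axioms give
\[
\widehat f=\Sm f,\qquad \widehat{R'\cdot R}=\widehat{R'}\cdot\widehat R .
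\]
The law is \emph{monotone} when $R\subseteq R'$ implies $\widehat R\subseteq\widehat{R'}$, inclusions being pointwise. For $\Sm=\LP$ there is always the \emph{trivial law} $\lambda(\E)=\{\bigcup\E\}$; compare \cite[\S2.2]{Goy}. It is not monotone. Our starting point is the following result.

\begin{thm}[{\cite[Thm.~4.10 and Cor.~6.2]{Ari}}]\label{thm:ari}
Let $\Sm,\Q\in\{\LP,\LPs\}$. There is at most one monotone weak distributive law $\Sm\Q\Rightarrow\Q\Sm$. For $\Q=\LP$ it exists if and only if $\Sm$ preserves open morphisms. For $\Q=\LPs$ it exists if and only if $\Sm$ preserves open surjections.
\end{thm}

The monotone law acts on a relation by applying $\Sm$ to both legs of its span. Applied to the membership relation, with $\Sm=\Q=\LP$, this gives the Egli--Milner formula
\begin{equation}\label{eq:EM}
\lambda(\E)=\bigl\{F\in\LP A\bigm| F\subseteq\textstyle\bigcup\E\text{ and }F\cap E\neq\es\text{ for all }E\in\E\bigr\}.
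\end{equation}

Finally, a law with $\Sm=\LP$ is determined by its behaviour on free algebras. For a set $\E$ of subsets of $A$, non-empty ones if $\Q=\LPs$, put $\E^c=\cl\{\cl E\mid E\in\E\}$. Let $Z=\sum_{E\in\E}E$, let $g\colon Z\to\E$ be the projection, and let $e\colon\T Z\to A$ be the evaluation. The morphism $e\cdot g^\dagger$ sends each generator $E$ to $\cl E$, so it maps $\Ta\E$ onto $\E^c$. Therefore
\begin{equation}\label{eq:generic}
\lambda(\E^c)=\bigl\{e[F]\bigm| F\in\widehat{g^\dagger}(\Ta\E)\bigr\}.
\end{equation}

\section{Non-Trivial Laws Are Monotone}\label{sec:monotone}

\subsection{A Test for Monotonicity}

In $\cat{Set}$, monotonicity can be tested on codiagonals~\cite{GHNSW}. We adapt this idea to free algebras. Fix a weak distributive law $\lambda\colon\Sm\Q\Rightarrow\Q\Sm$. For a set $Y$, let $\nabla\colon Y\times2\to Y$ be the projection and let $\mathrm{in}\colon Y\to Y\times 2$ be $y\mapsto(y,1)$. Call $s\in\Sm\T Y$ \emph{split} when $\Sm\T\mathrm{in}(s)\in\widehat{\nabla^\dagger}(s)$.

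\begin{lem}\label{lem:test}
Suppose that, for every algebra $A$, each element of $\Sm A$ has the form $\Sm q(s)$ with $q\colon\T Y\to A$ a morphism and $s$ split. Then $\lambda$ is monotone.
\end{lem}
\begin{proof}
Let $R\subseteq R'\colon A\to\Q B$, and let $q$ and $s$ be as stated. Define a morphism $L\colon\T(Y\times2)\to\Q B$ by $L(y,1)=Rq(y)$ and $L(y,0)=R'q(y)$. On generators we see that $L\cdot\T\mathrm{in}=R\cdot q$ and, since $R\subseteq R'$, that $L\cdot\nabla^\dagger=R'\cdot q$. Hence
\[
\widehat R(\Sm q(s))=\widehat L(\Sm\T\mathrm{in}(s))\subseteq\bigl(\widehat L\cdot\widehat{\nabla^\dagger}\bigr)(s)=\widehat{R'}(\Sm q(s)).\qedhere
\]
\end{proof}

\subsection{The Lifted Powerset Monad}

\begin{thm}\label{thm:dichotomy}
Every weak distributive law $\LP\,\LP\Rightarrow\LP\,\LP$ is trivial or monotone. If $\Ta2=2$, the same holds for weak distributive laws $\LP\,\LPs\Rightarrow\LPs\LP$.
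\end{thm}
\begin{proof}
Let $\lambda\colon\LP\Q\Rightarrow\Q\LP$ be such a law. The unit axiom gives $\lambda(\es)=\{\es\}$. For a non-empty set $Z$, let $!_Z\colon Z\to1$ and put
\[
K_Z=\widehat{!_Z^\dagger}(\{*\}).
\]
For a surjection $h\colon Z\to Z'$ we have $\T h\cdot{!_Z^\dagger}={!_{Z'}^\dagger}$, so $K_{Z'}=\{\T h[F]\mid F\in K_Z\}$. As $K_1=\{\{*\}\}$, each $K_Z$ is a non-empty family of non-empty closed subsets of $\Ta Z$.

When $\Q=\LP$, we also put $N=\lambda_{\T1}(\{\es\})$. By naturality along $\T\es\to\T1$, the members of $N$ are subsets of $\T\es$. In particular none of them contains $*$.

\medskip\noindent\emph{Case 1: some $F\in K_2$ differs from $\Ta2$.} Since $F$ is closed it misses a generator, and by symmetry we may assume $0\notin F$.

We claim that $\Ta2=2$. This needs proof only for $\Q=\LP$. Let $i\colon1\to2$ have image $\{0\}$. From $i^\dagger\cdot{!_2^\dagger}=\id$ we get $\widehat{i^\dagger}(F)\subseteq\{\{*\}\}$. But $i^\dagger(d)=\es$ for every $d\in F$, so $\widehat{i^\dagger}(F)=N$. Thus $N=\es$. Suppose that $b\in\Ta2\setminus2$. Then $\supp b=\{2\}$, so $b$ yields the empty set as soon as one argument is empty. Since $\lambda_{\T1}$ is a morphism,
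\[
\{\es\}=\lambda(\es)=\lambda\bigl(b(\{\es\},\es)\bigr)=b\bigl(N,\lambda(\es)\bigr)=\es,
\]
which is absurd. This proves the claim, and so $F=\{1\}$.

Let $Y$ be non-empty and let $p\colon Y\times2\to2$ be the projection. On generators, $\T p\cdot\nabla^\dagger={!_2^\dagger}\cdot\T!_Y$. So there is $F'\in\widehat{\nabla^\dagger}(\Ta Y)$ with $\T p[F']=\{1\}$, whence $F'\subseteq\T(Y\times\{1\})$. From $\T\nabla\cdot\nabla^\dagger=\id$ we get $\T\nabla[F']=\Ta Y$. Therefore $F'=\T\mathrm{in}[\Ta Y]$, i.e., $\Ta Y$ is split. This also holds for $Y=\es$, where $\nabla$ and $\mathrm{in}$ are identities. Every $E\in\LP A$ is the image of $\Ta E$ under the evaluation $\T E\to A$, so $\lambda$ is monotone by Lemma~\ref{lem:test}.

\medskip\noindent\emph{Case 2: $K_2=\{\Ta2\}$.} Let $|Z|\ge2$, $F\in K_Z$ and $z\in Z$. The indicator function of $z$ maps $F$ onto $\Ta2$. So $F$ meets $\Ta\{z\}=\{z\}$. Hence $K_Z=\{\Ta Z\}$ for every non-empty $Z$.

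Let $\E\in\LP\Q A$ have non-empty union, and use the notation of~\eqref{eq:generic}. From $g^\dagger\cdot{!_\E^\dagger}={!_Z^\dagger}$ and $K_\E=\{\Ta\E\}$ we get $\widehat{g^\dagger}(\Ta\E)=K_Z=\{\Ta Z\}$. Thus $\lambda(\E)=\{\bigcup\E\}$.

Only $\E=\{\es\}$ remains, with $\Q=\LP$. By naturality and the injectivity of $\T\es\to\T1$, it suffices to show that $N=\{\es\}$. Let $\mathfrak E\in\LP\,\LP\,\LP\T1$ satisfy $\bigcup\lambda[\mathfrak E]\neq\es$. By what we have just shown, $(\mu^-)$ reads
\[
\lambda\bigl(\textstyle\bigcup\mathfrak E\bigr)=\bigl\{\bigcup\bigcup\lambda[\mathfrak E]\bigr\}.
\]
Taking $\mathfrak E=\{\es,\{\es\}\}$ shows that $N$ is a singleton. Next take $\mathfrak E=\cl\bigl\{\{\es\},\{\{*\}\}\bigr\}$. Then $\bigcup\bigcup\mathfrak E=\{*\}$, so the left side is $\{\{*\}\}$. As $N\in\lambda[\mathfrak E]$, we get $\bigcup N\subseteq\{*\}$. No member of $N$ contains $*$, so $N=\{\es\}$ and $\lambda$ is trivial.
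\end{proof}

\subsection{Accessible Monads}

A functor $\G$ on $\cat{Set}$ is \emph{accessible} if there is a cardinal $\theta$ such that each element of each $\G X$ comes from a subset of $X$ of size less than $\theta$. The next result carries the automatic monotonicity of~\cite{GHNSW} over to categories of algebras, using their idea of taking many copies of each generator.

\begin{thm}\label{thm:accessible}
Suppose that $\Sm$ preserves surjections and that $X\mapsto\Sm\T X$ is accessible. This holds if $\T$ is accessible and $\Sm$ is a weak lifting of an accessible monad. Then every weak distributive law of $\Sm$ over $\LP$ or $\LPs$ is monotone.
\end{thm}
\begin{proof}
The second sentence holds because, on underlying sets, a weak lifting is a natural retract of the functor it lifts.

As $\Sm\T A\to\Sm A$ is surjective, it suffices by Lemma~\ref{lem:test} to show that every $s\in\Sm\T Y$ is split. Let $\Lambda$ be an infinite set of size at least the bound $\theta$, and let $p\colon Y\times\Lambda\to Y$ be the projection. Since $\T p\cdot p^\dagger=\id$, there is $w\in\widehat{p^\dagger}(s)$ with $\Sm\T p(w)=s$. This $w$ comes from $Y\times\Lambda_0$ for some $\es\ne\Lambda_0\subsetneq\Lambda$. Let $h\colon Y\times\Lambda\to Y\times2$ be induced by the indicator function of $\Lambda_0$. Then $\T h\cdot p^\dagger=\nabla^\dagger$, and $h$ agrees with $\mathrm{in}\circ p$ on $Y\times\Lambda_0$. Hence $\Sm\T\mathrm{in}(s)=\Sm\T h(w)\in\widehat{\nabla^\dagger}(s)$.
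\end{proof}

\begin{rem}\label{rem:jsl}
Both theorems need some hypothesis when $\Q=\LPs$. In $\cat{JSL}$, taking joins is a monad morphism $\varepsilon\colon\LPs\Rightarrow\Id$. So $\eta^{\Q}\Sm\circ\Sm\varepsilon$ is a weak distributive law over $\LPs$ for every $\Sm$. For $\Sm=\Id$ it is not monotone, and for $\Sm=\LP$ it is neither trivial nor monotone.
\end{rem}

\section{A Choice Principle for Monads}\label{sec:choice}

\subsection{Two Conditions}

\begin{defi}[unions and choice]\label{def:UC}
We consider the following conditions on $\T$.
\begin{itemize}
\item[(U)] $\T(U\cup V)=\T U\cup\T V$ for all $U,V\subseteq X$. Equivalently, every non-constant operation has an ultrafilter as its support.
\item[(C)] Let $g\colon X\to Z$ be a surjection of non-empty sets, with set of sections $\Gamma$, and let $m\in\T1$. For every closed $W\subseteq\T X$ with $\T g[W]=\T_mZ$, there is $\sigma\in\T_m\Gamma$ with $\sigma(\gamma[Z])_{\gamma}\subseteq W$.
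\end{itemize}
\end{defi}

The conclusion of (C) says that the evaluation $\Gamma\times Z\to X$ sends every element of $\T(\Gamma\times Z)$ lying over $\sigma$ into $W$. For $\T=\Id$ this is the axiom of choice. By Lemma~\ref{lem:basic}(3), condition (U) is equivalent to $\T2=\T\{0\}\cup\T\{1\}$. It implies that the union of two closed sets is closed. The same lemma shows that $\T X\setminus\T U$ is always closed.

Call $\T$ \emph{unary} if $\T X=M\times X+C$ for a monoid $M$ and an $M$-set $C$. Its algebras are then the $M$-sets under $C$. Such monads are nearly cartesian and have $\Ta=\Id$. They satisfy (U) and (C), because each $\T_m$ is either the identity or constant.

Call an infinite regular cardinal $\kappa$ \emph{compact} if every proper $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. This means that $\kappa=\omega$ or that $\kappa$ is strongly compact~\cite{Kanamori}. Let $\beta_\kappa\subseteq\beta$ be the monad of $\kappa$-complete ultrafilters. For a monoid $M$, the strength $M\times\beta_\kappa X\to\beta_\kappa(M\times X)$ makes $\beta_\kappa(M\times-)$ a monad. For $\kappa=\omega$ its algebras are the compact Hausdorff spaces on which $M$ acts by continuous maps.

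\begin{prop}\label{prop:examples}
If $\kappa$ is compact and $M$ is a monoid, then $\beta_\kappa(M\times-)$ is nearly cartesian and satisfies \textup{(U)} and \textup{(C)}.
\end{prop}
\begin{proof}
Each family that we extend below consists of non-empty sets, and any fewer than $\kappa$ of its members contain a common member. So it extends to a $\kappa$-complete ultrafilter.

\emph{Near cartesianness.} If $u\in\beta_\kappa X$ and $v\in\beta_\kappa Y$ have the same image in $Z$, extending the sets $U\times_ZV$ ($U\in u$, $V\in v$) gives an amalgam. Next let $f\colon X\to Y$, $u\in\beta_\kappa X$ and $\mathfrak v\in\beta_\kappa\beta_\kappa Y$ satisfy $\beta_\kappa f(u)=\mu(\mathfrak v)$. For $U\in u$ and $\mathcal V\in\mathfrak v$, the set
\[
\{u'\in\beta_\kappa X\mid U\in u',\ \beta_\kappa f(u')\in\mathcal V\}
\]
is non-empty, since some $v\in\mathcal V$ contains $f[U]$ and thus lifts to $U$. Extending these sets gives an element over $\mathfrak v$ with multiplication $u$. So $\beta_\kappa$ is nearly cartesian. The naturality squares of the strength are pullbacks, so $\T=\beta_\kappa(M\times-)$ is nearly cartesian too. It satisfies (U), and $\Ta=\beta_\kappa$.

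\emph{Closed sets.} Let $W\subseteq\T X$ be closed and non-empty, and let $\F=\bigcap W$, a filter on $M\times X$. Then $W$ contains every $\kappa$-complete ultrafilter $u\supseteq\F$. Indeed, the sets $\{w\in W\mid U\in w\}$ for $U\in u$ extend to some $d\in\beta_\kappa W$, and $d(w)_w=u$.

\emph{Choice.} Suppose $\T g[W]=\T_mZ$. For $U\in\F$ and $n\in M$ put $U_n=\{x\mid(n,x)\in U\}$. Some $n$ has $g[U_n]=Z$. Otherwise pick $z_n\notin g[U_n]$ for each $n$. The image of $m$ under $n\mapsto(n,z_n)$ would lie in $\T_mZ$ without containing the image of $U$, whereas every element of $\T g[W]$ contains that image. So the sets
\[
\{(n,\gamma)\in M\times\Gamma\mid\gamma[Z]\subseteq U_n\}\qquad(U\in\F)
\]
are non-empty, and they extend to some $\sigma\in\T\Gamma$. It lies over $m$, because $M_0\times X\in\F$ for all $M_0\in m$. The evaluation of any element of $\T(\Gamma\times Z)$ over $\sigma$ contains every $U\in\F$, and so it belongs to $W$.
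\end{proof}

Condition (C) does not follow from (U), even when $\Ta=\beta$.

\begin{exa}[a discontinuous retraction]\label{ex:retraction}
Consider compact Hausdorff spaces equipped with a retraction $e$ onto a closed subspace, where $e$ need not be continuous. The free object on $X$ is $\T X=\beta X+\beta\beta X$, with $e$ sending $u\in\beta X$ to the principal ultrafilter at $u$. The four components of the multiplication of $\T$ are $\mu^\beta$, $\mu^\beta\beta$, $\beta\mu^\beta$ and $\mu^\beta\beta\circ\beta\mu^\beta\beta$. So $\T$ is nearly cartesian, it satisfies (U), and $\Ta=\beta$.

Let $g\colon\omega\times2\to\omega$ be the projection. Let $B\subseteq\beta\omega\times2$ consist of the $(u,1)$ with $u$ principal and the $(u,0)$ with $u$ non-principal. Then $W=\beta B$ is closed and maps onto $\T_e\omega=\beta\beta\omega$. For each $v\in\beta(2^\omega)$ there is $w_v\in\beta(2^\omega\times\omega)$ over $v$ whose evaluation is not in $B$. Indeed, if some $n$ has $\gamma(n)=0$ $v$-a.e., take $v((\gamma,n))_\gamma$. Otherwise take $u(v((\gamma,n))_\gamma)_n$ with $u$ non-principal. For any $\sigma\in\beta\beta(2^\omega)$, the image of $\sigma$ under $v\mapsto w_v$ lies over $\sigma$ and evaluates outside $W$. Hence (C) fails.
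\end{exa}

\subsection{Sufficiency}

A \emph{lifting problem} consists of surjections $X\xrightarrow{g}Z\xrightarrow{p}I$, an element $t\in\T I$, and a closed set $W\subseteq\T X$ with $\T g[W]=(\T Z)_t$. We write $X_i$ for the fibres of $pg$. A \emph{refinement} of $t$ is an element $t'\in\T J$ lying over $t$ along a map $j\mapsto i(j)$.

\begin{lem}\label{lem:cover}
Assume \textup{(U)} and \textup{(C)}. For every lifting problem with $t$ non-constant, there are a refinement $t'$ of $t$ and subsets $D_j\subseteq X_{i(j)}$ such that $g[D_j]=Z_{i(j)}$ and $t'(D_j)_j=W$.
\end{lem}
\begin{proof}
\emph{Step 1: the statement with $t'(D_j)_j\subseteq W$.} Let $m$ be the image of $t$ in $\T1$. Let $\tilde Z$ be the set of sections of $p$, and put
\[
\tilde X=\{(\zeta,x)\in\tilde Z\times X\mid g(x)=\zeta(pg(x))\}\cong(\tilde Z\times I)\times_ZX .
\]
Let $\tilde W\subseteq\T_m\tilde X$ be the preimage of $W$. It maps onto $\T_m\tilde Z$. To see this, amalgamate a given $r\in\T_m\tilde Z$ with $t$ into $v\in\T(\tilde Z\times I)$. The evaluation of $v$ lies in $(\T Z)_t$, so it is the image of some $w\in W$. An amalgam of $v$ and $w$ belongs to $\tilde W$ and lies over $r$.

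Apply (C) to $\tilde X\to\tilde Z$ and $\tilde W$, obtaining $\sigma$. For each section $\gamma$, let $Y_\gamma$ be the image of $\gamma[\tilde Z]$ in $X$. Then $\sigma(Y_\gamma)_\gamma\subseteq W$. The set $g[Y_\gamma]$ meets the image of every section of $p$, so it contains a whole fibre $Z_{i(\gamma)}$. Put $D_\gamma=Y_\gamma\cap X_{i(\gamma)}$. If $x_\gamma\in D_\gamma$, then $\sigma(x_\gamma)_\gamma\in W$ lies over $t$. Hence $\sigma$ refines $t$ along $\gamma\mapsto i(\gamma)$.

\emph{Step 2: equality.} Put $X^+=X+X\times W$ and $Z^+=Z+I\times W$, with the evident surjections $X^+\to Z^+\to I$ and $q\colon X^+\to X$. Let $W^+$ consist of the $w\in\T X^+$ such that $\T q(w)\in W$ and, for every $s\in W$,
\[
w\notin\T(X\times\{s\})\quad\text{or}\quad\T q(w)=s .
\]
This set is closed by (U). We check that it maps onto $(\T Z^+)_t$. Let $r\in(\T Z^+)_t$; it is not a constant.
\begin{itemize}
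\item If $r\in\T Z$, it lifts to an element of $W\subseteq\T X$.
\item If $r\in\T(I\times\{s\})$, it lifts to the copy of $s$ in $\T(X\times\{s\})$.
\item Otherwise $r\in\T(I\times W)$ by (U). An amalgam of $r$ with any element of $W$ is then a lift lying in no $\T(X\times\{s\})$.
\end{itemize}
In each case the lift is in $W^+$. Step 1 now gives $t'$ and sets $D_j^+$. Put $D_j=q[D_j^+]$. Then $g[D_j]=Z_{i(j)}$ and $t'(D_j)_j\subseteq W$. For $s\in W$, choose $(x_j,s)\in D_j^+$ over $(i(j),s)$. Then $t'((x_j,s))_j$ lies in $W^+\cap\T(X\times\{s\})$, so $s=t'(x_j)_j\in t'(D_j)_j$.
\end{proof}

\begin{prop}\label{prop:sufficient}
If \textup{(U)} and \textup{(C)} hold, then $\LP$ and $\LPs$ preserve open morphisms and open surjections.
\end{prop}
\begin{proof}
Both functors preserve surjections. Let $f\colon A\to B$ be open, and let $E\in\LP A$, $t\in\T I$ and $F_i\in\LP B$ satisfy $f[E]=t(F_i)_i$. By~\eqref{eq:open}, we need a refinement $t'$ of $t$ and closed sets $E_j$ with $f[E_j]=F_{i(j)}$ and $t'(E_j)_j=E$. This will also settle $\LPs$, since $E_j$ is non-empty when $F_{i(j)}$ is. We may replace $I$ by any member of $\supp t$.

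If $t$ is a constant, take $I=\es$. By~\eqref{eq:open}, $E$ is the singleton of the value of $t$, and $t'=t$ will do. So let $t$ be non-constant. If $F_i=\es$ $t$-a.e., then $E=\es$, and we take $t'=t$ and $E_i=\es$. Otherwise, by (U), we may assume that all $F_i$ are non-empty.

We may also assume that $F_i\subseteq f[A]$ for all $i$. If not, (U) lets us choose $b_i\in F_i\setminus f[A]$ $t$-a.e. Then $t(b_i)_i\in f[E]$ has no preimage by~\eqref{eq:open}, which is absurd.

Put $Z=\sum_iF_i$ and $X=\sum_if^{-1}[F_i]$, with the surjection $g\colon X\to Z$ induced by $f$ and the evaluation $v\colon\T X\to A$. Let $W=(\T X)_t\cap v^{-1}[E]$, a closed set. Suppose that $a\in E$ and $r\in(\T Z)_t$ satisfy $f(a)=r(b)_{(i,b)}$. By~\eqref{eq:open}, $a=v(w)$ for some $w\in\T X$ over $r$. Since $f[E]=t(F_i)_i$, every $a$ and every $r$ occurs in such a pair. Hence $\T g[W]=(\T Z)_t$ and $v[W]=E$. Apply Lemma~\ref{lem:cover} and put $E_j=\cl v[D_j]$. Then $f[E_j]=F_{i(j)}$ and $t'(E_j)_j=v[W]=E$.
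\end{proof}

\section{From Open Morphisms to Ultrafilters}\label{sec:necessity}

In this section we assume that $\Sm=\LP$ or $\Sm=\LPs$ sends $\T g$ to an open morphism for every surjection $g$. We will deduce (U) and (C). The difficulty is that openness produces closed subsets of $\T X$, whereas (C) asks for sections with values in $X$ itself. To pass from the former to the latter, we must first identify $\Ta$.

\subsection{Choice for Small Fibres}

\begin{lem}\label{lem:lax}
For every lifting problem there are a refinement $t'$ of $t$ and closed sets $E_j\subseteq\Ta X_{i(j)}$ with $\T g[E_j]=\Ta Z_{i(j)}$ and $t'(E_j)_j=W$.

If moreover $\Ta X_z=X_z$ for all $z\in Z$, there are sections $\gamma_j\colon Z_{i(j)}\to X$ of $g$ such that $t'(\gamma_j(z_j))_j\in W$ for every choice of $z_j\in Z_{i(j)}$.
\end{lem}
\begin{proof}
In $\Sm\T Z$ we have $\T g[W]=(\T Z)_t=t(\Ta Z_i)_i$. The first claim is thus~\eqref{eq:open} for the morphism $\Sm\T g$. For the second, $E_j$ meets $(\T g)^{-1}(z)=\Ta X_z=X_z$ for each $z\in Z_{i(j)}$. Choose $\gamma_j(z)$ in this intersection.
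\end{proof}

\begin{lem}\label{lem:U}
Condition \textup{(U)} holds.
\end{lem}
\begin{proof}
Let $t\in\T2$. Take $I=Z=2$, and let $g$ be the first projection of $X=2\times2$. Put $t_k=t((i,k))_i$ for $k\in2$, and $W=\cl\{t_0,t_1\}$. This is a lifting problem, so $W=t'(E_j)_j$ with $E_j\subseteq\Ta(\{i(j)\}\times2)$.

Since $t_k\in W$, we can write $t_k=w(e)_{(j,e)}$ with $w$ over $t'$ and $e\in E_j$. By Lemma~\ref{lem:basic}(3), $w$-a.e.\ we have $e\in\T(2\times\{k\})$, and hence $e=(i(j),k)$. So $t'$-a.e.\ the set $E_j$ contains both $(i(j),0)$ and $(i(j),1)$. It follows that $t((i,i))_i\in W$, that is, $t((i,i))_i=d(t_k)_k$ for some $d\in\Ta2$. By Lemma~\ref{lem:basic}(3) again, some $t_k$ is supported on the diagonal. This means that $t\in\T\{k\}$.
\end{proof}

\subsection{The Affine Part}

By (U) and Lemma~\ref{lem:basic}(3), $\supp\colon\Ta\Rightarrow\beta$ is a monad morphism. (This is the canonical morphism of B\"orger~\cite{Borger}.) If $\supp d$ is principal at $x$, then $d\in\Ta\{x\}$, so $d=x$.

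\begin{thm}\label{thm:affine}
Either $\Ta=\Id$, or $\supp$ is an isomorphism $\Ta\cong\beta_\kappa$ for a compact cardinal $\kappa$.
\end{thm}
\begin{proof}
Suppose that $\Ta\ne\Id$, and let $\kappa$ be the least cardinal with $\Ta\kappa\neq\kappa$. Call a set \emph{small} if it has fewer than $\kappa$ elements. The support of an affine operation has a principal image on every small set, so it is $\kappa$-complete. Thus $\kappa$ carries a non-principal $\kappa$-complete ultrafilter, and it is infinite and regular. The second part of Lemma~\ref{lem:lax} applies whenever $g$ has small fibres.

\medskip\noindent\emph{Step 1: for every set $\Lambda$ there are an affine operation $t'\in\Ta J$ and small sets $S_j\subseteq\Lambda$ such that, for each $a\in\Lambda$, we have $a\in S_j$ $t'$-a.e.}

We may assume $|\Lambda|\ge\kappa$. Let $I=\kappa\setminus\{0\}$ and fix $t\in\Ta I\setminus I$. For each $k<\kappa$ we have $\xi>k$ for $t$-almost every $\xi$. Put
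\[
Z=\{(\xi,\alpha)\mid\xi\in I,\ \alpha\colon\xi\to\Lambda\text{ injective}\},\qquad
X=\{(\xi,\alpha,k)\mid(\xi,\alpha)\in Z,\ k<\xi\},
\]
and let $v\colon X\to\Lambda$ be $v(\xi,\alpha,k)=\alpha(k)$. The fibres of $X\to Z$ are small. Let
\[
W=\{w\in(\T X)_t\mid \T v(w)\notin\T\{a\}\text{ for all }a\in\Lambda\}.
\]
This set is closed, and we check that it maps onto $(\T Z)_t$. Given $r\in(\T Z)_t$ and $k\in I$, the element $w_k=r((\xi,\alpha,k))_{(\xi,\alpha)}$ is well defined and lies over $r$. Since $t$ is affine, $w=t(w_k)_k$ also lies over $r$. Suppose $\T v(w)\in\T\{a\}$. Then for $t$-almost every $k$ we have $\alpha(k)=a$ $r$-a.e. Two distinct such $k$ contradict the injectivity of $\alpha$. So $w\in W$.

Lemma~\ref{lem:lax} gives a refinement $t'$ along $j\mapsto\xi_j$, and sections $\gamma_j$. Let $S_j$ be the complement in $\Lambda$ of the image of $v\gamma_j$. There is no injection $\alpha\colon\xi_j\to S_j$, because $v\gamma_j(\xi_j,\alpha)$ is a value of $\alpha$. So $S_j$ is small. If $a\in S_j$ did not hold $t'$-a.e., then by (U) we could choose $z_j$ with $v\gamma_j(z_j)=a$ $t'$-a.e. This contradicts $t'(\gamma_j(z_j))_j\in W$.

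\medskip\noindent\emph{Step 2: $\kappa$ is compact and $\supp$ maps $\Ta$ onto $\beta_\kappa$.}

This is the usual argument with fine ultrafilters. Let $\F$ be a proper $\kappa$-complete filter. Apply Step 1 to $\Lambda=\F$ and choose $x_j\in\bigcap S_j$. The support of $t'(x_j)_j$ is a $\kappa$-complete ultrafilter containing $\F$.

\medskip\noindent\emph{Step 3: $\supp$ is injective on $\Ta$.}

Let $s,s'\in\Ta\Lambda$ have the same support $u$. By Step 1 there are $t\in\Ta I$ and small sets $S_i\subseteq\Lambda$ such that each $a\in\Lambda$ lies in $S_i$ $t$-a.e. We may take the $S_i$ non-empty. Put $Z=I\times\Pw\Lambda$ and
\[
X=\{(i,V,a,a')\mid (i,V)\in Z,\ \ a,a'\in S_i,\ \ a\in V\Leftrightarrow a'\in V\}.
\]
The projection $X\to Z$ is surjective with small fibres. Let $W$ be the closed set of those $w\in(\T X)_t$ whose images under the coordinates $a$ and $a'$ are $s$ and $s'$ respectively.

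We check that $W$ maps onto $(\T Z)_t$. Given $r\in(\T Z)_t$, let $V_r$ be the set of $a\in\Lambda$ such that $a\in V$ $r$-a.e. Let $U$ be whichever of $V_r$ and $\Lambda\setminus V_r$ belongs to $u$, so that $s,s'\in\Ta U$. For $a,a'\in U$ we have $(i,V,a,a')\in X$ $r$-a.e., by (U). So $w_{a,a'}=r((i,V,a,a'))_{(i,V)}\in\T X$ is well defined. Since $r$, $s$ and $s'$ are affine, $s\bigl(s'(w_{a,a'})_{a'}\bigr)_a$ lies over $r$ and belongs to $W$.

Lemma~\ref{lem:lax} now gives $t'\in\Ta J$ and functions $a_j,a'_j\colon\Pw\Lambda\to\Lambda$ with the following properties. First, $a_j(V)\in V$ if and only if $a'_j(V)\in V$. Second,
\[
t'(a_j(V_j))_j=s\quad\text{and}\quad t'(a'_j(V_j))_j=s'\qquad\text{for \emph{every} family }(V_j).
\]
Take $V_j$ to be the image of $a_j$. Then $a_j(V_j)\in V_j$, hence $a'_j(V_j)\in V_j$. So $a'_j(V_j)=a_j(V'_j)$ for some $V'_j$, and
\[
s'=t'(a'_j(V_j))_j=t'(a_j(V'_j))_j=s.\qedhere
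\]
\end{proof}

\begin{cor}\label{cor:C}
Condition \textup{(C)} holds.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:affine} and Proposition~\ref{prop:examples}, the monad $\Ta$ satisfies (C). Let $g$, $m$ and $W$ be as in (C) for $\T$. Lemma~\ref{lem:lax}, with $I=1$ and $t=m$, gives $W=t'(E_j)_j$, where $t'\in\T_mJ$ and each $E_j\subseteq\Ta X$ is closed and maps onto $\Ta Z$. Choose $\sigma_j\in\Ta\Gamma$ with $\sigma_j(\gamma[Z])_\gamma\subseteq E_j$, and put $\sigma=t'(\sigma_j)_j\in\T_m\Gamma$. Computing in the algebra $\LP\T X$,
\[
\sigma(\gamma[Z])_\gamma=t'\bigl(\sigma_j(\gamma[Z])_\gamma\bigr)_j\subseteq t'(E_j)_j=W.\qedhere
\]
\end{proof}

\section{The Classification}\label{sec:classification}

\subsection{Monads with Trivial Affine Part}

When $\Ta=\Id$ every subset is closed, and (C) becomes very strong. We show that it makes each non-constant $\T_m$ behave like an elementary embedding whose target contains all its subsets. The link between exact functors and large cardinals is classical~\cite{Blass}. The last step below is Kunen's argument against such embeddings~\cite{Kunen}, restated for functors. It uses the following theorem of Erd\H{o}s and Hajnal (\cite{EH}; see also \cite[\S23]{Kanamori}): \emph{for every infinite cardinal $\theta$ there is a function $f\colon\theta^\omega\to\theta$ such that $f[Y^\omega]=\theta$ for all $Y\subseteq\theta$ of cardinality $\theta$.}

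\begin{prop}\label{prop:unary}
If \textup{(U)} and \textup{(C)} hold and $\Ta=\Id$, then $\T$ is unary.
\end{prop}
\begin{proof}
Let $m\in\T1$ be non-constant and put $\G=\T_m$. Let $\iota\colon X\to\G X$ be the natural injection $x\mapsto m(x)$. We show that $\iota$ is always bijective. By (U), $\G$ preserves finite coproducts.

\medskip\noindent\emph{Step 1: if both projections of $w\in\G(Z\times Z)$ equal $r$, then $z=z'$ $w$-a.e.}

Apply (C) to the projection $Z\times2\to Z$ and to the graph $W\subseteq\G Z\times2$ of the indicator function of $r$. We get $\sigma\in\G\Pw Z$ such that, for every $v\in\G(\Pw Z\times Z)$ over $\sigma$,
\begin{equation}\label{eq:sigma}
z\in V\ \ v\text{-a.e.}\iff v\text{ lies over }r .
\end{equation}
Amalgamating $\sigma$ with $r$ shows that $V\neq\es$ $\sigma$-a.e. Well-order $Z$, and let $c_1(V)$ and $c_2(V)$ be the first two elements of $V$, when they exist. By~\eqref{eq:sigma}, $\G c_1(\sigma)=r$.

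Suppose that $|V|\ge2$ $\sigma$-a.e. Then also $\G c_2(\sigma)=r$. So there is an amalgam of $\sigma$ with itself on the set $\{(V,V')\mid c_1(V)=c_2(V')\}$. Its image under $(V,V')\mapsto(V,c_1(V'))$ lies over $\sigma$ and over $r$. But $c_1(V')<c_2(V')=\min V$, contradicting~\eqref{eq:sigma}.

Hence $V$ is a singleton $\sigma$-a.e., and $\sigma=r(\{z\})_z$. Now apply~\eqref{eq:sigma} to the image of $w$ under $(z,z')\mapsto(\{z\},z')$.

\medskip\noindent\emph{Step 2: transfer.}

The map $\G(X\times Y)\to\G X\times\G Y$ is surjective by amalgamation. If two elements have the same image, Step 1 shows that an amalgam of them over $m$ is supported on the diagonal of $X\times Y$, so they are equal. Thus $\G$ preserves finite products. It also preserves inverse images, complements and images. By induction on formulas, a first-order sentence about sets, functions and relations therefore stays true when $\G$ is applied to all of them. An element $x$ is replaced by $\iota(x)$.

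For non-empty $Y$ and $Z$, evaluation gives a map $\G(Y^Z)\to(\G Y)^{\G Z}$. It is injective, by transfer of extensionality. It is surjective, by (C) applied to the projection $Z\times Y\to Z$ and the graph of a given function. We identify these two sets.

In particular the indicator function of $\iota[\omega]\subseteq\G\omega$ is an element of $\G(2^\omega)$. Transferring the induction principle gives $\G\omega=\iota[\omega]$.

\medskip\noindent\emph{Step 3: $\iota$ is surjective.}

Suppose that it is not surjective on some cardinal $\theta_0$, which must be infinite. Put $\theta_{n+1}=|\G\theta_n|$ and $\theta=\sup_n\theta_n$. Consider the map $\theta\to\omega$ sending $\xi$ to the least $n$ with $\xi<\theta_n$. As $\G\omega=\iota[\omega]$, it shows that $\G\theta=\bigcup_n\G\theta_n$. Hence $|\G\theta|=\theta$.

Choose a bijection $h\colon\G\theta\to\iota[\theta]$, seen as an element of $\G(\theta^\theta)$. Choose also $\xi\in\G\theta\setminus\iota[\theta]$; any element of $\G\theta_0\setminus\iota[\theta_0]$ will do. An Erd\H{o}s--Hajnal function $f$ for $\theta$ satisfies the following sentence: for every injective $h'\in\theta^\theta$ and every $\xi'\in\theta$ there is $s\in\theta^\omega$ such that $f(s)=\xi'$ and every value of $s$ is a value of $h'$.

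By transfer there is $s\in\G(\theta^\omega)$ with $\G f(s)=\xi$ and with all values in $\iota[\theta]$. Its domain is $\G\omega=\iota[\omega]$, so $s=\iota(s_0)$ for some $s_0\in\theta^\omega$. Then $\xi=\iota(f(s_0))$, a contradiction.

\medskip
Thus $\T X=M\times X+C$, where $C=\T\es$ and $M=\T1\setminus C$. By Lemma~\ref{lem:basic}(3), $M$ is closed under composition, and it acts on $C$.
\end{proof}

\subsection{The Main Theorem}

The law $\lambda^{\Pw/\Pw}$ is given by formula~\eqref{eq:EM} in $\cat{Set}$. Following \cite[\S3.2]{Ari}, it \emph{weakly $\pi$-lifts} to $\cat{EM}(\T)$ if there is a natural transformation $\lambda\colon\LP\,\LP\Rightarrow\LP\,\LP$ with $\lambda(\E^c)=(\lambda^{\Pw/\Pw}\E)^c$ for all $\E\in\Pw\Pw A$. Such a $\lambda$ is a weak distributive law \cite[Prop.~3.8]{Ari}.

\begin{thm}\label{thm:main}
Let $\T$ be a nearly cartesian monad on $\cat{Set}$ other than the terminal one. The following are equivalent.
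\begin{enumerate}
\item There is a non-trivial weak distributive law $\LP\,\LP\Rightarrow\LP\,\LP$.
\item There is a monotone weak distributive law $\Sm\Q\Rightarrow\Q\Sm$ for some $\Sm,\Q\in\{\LP,\LPs\}$.
\item There is such a law for all $\Sm,\Q\in\{\LP,\LPs\}$.
\item $\lambda^{\Pw/\Pw}$ weakly $\pi$-lifts to $\cat{EM}(\T)$.
\item $\T$ satisfies \textup{(U)} and \textup{(C)}.
\end{enumerate}
If they hold, $\LP$ has exactly two weak distributive laws over itself, the trivial one and~\eqref{eq:EM}. Moreover either $\T$ is unary, or $\Ta\cong\beta_\kappa$ with $\kappa=\omega$ or $\kappa$ strongly compact. If they fail, the trivial law is the only one.
\end{thm}
\begin{proof}
Theorem~\ref{thm:dichotomy} gives (1)$\Rightarrow$(2). Under (2), Theorem~\ref{thm:ari} shows that the assumption of Section~\ref{sec:necessity} holds, so Lemma~\ref{lem:U} and Corollary~\ref{cor:C} give (5). Proposition~\ref{prop:sufficient} and Theorem~\ref{thm:ari} give (5)$\Rightarrow$(3). A monotone law is not trivial, so (3)$\Rightarrow$(1).

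For (4)$\Rightarrow$(1), take $\E=\{\{0,1\}\}$ in $A=\T2$. Then $\{0\}\in\lambda(\{\Ta2\})$, so $\lambda$ is not trivial.

For (5)$\Rightarrow$(4), let $\lambda$ be the monotone law. If $\E=\es$, both $\lambda(\E^c)$ and $(\lambda^{\Pw/\Pw}\E)^c$ equal $\{\es\}$. If $\es\in\E$, both are empty. Otherwise the map $g\colon Z\to\E$ of~\eqref{eq:generic} is a surjection of non-empty sets. By \eqref{eq:EM} and \eqref{eq:generic}, $\lambda(\E^c)$ consists of the sets $e[W]$ with $W$ closed and $\T g[W]=\Ta\E$. By Lemma~\ref{lem:cover} with $t=*$, these $W$ are exactly the sets $d(D_j)_j$ with $d$ affine, $D_j\subseteq Z$ and $g[D_j]=\E$. The sets $e[D]$ with $D\subseteq Z$ and $g[D]=\E$ are exactly the members of $\lambda^{\Pw/\Pw}\E$. Hence $\lambda(\E^c)=(\lambda^{\Pw/\Pw}\E)^c$.

The count of laws follows from Theorems~\ref{thm:dichotomy} and~\ref{thm:ari}. The alternative for $\T$ follows from Theorem~\ref{thm:affine} and Proposition~\ref{prop:unary}.
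\end{proof}

\begin{cor}\label{cor:lists}\hfill
\begin{enumerate}
\item If $\T$ is accessible (for instance finitary), or if $\lambda^{\T/\Pw}$ is a strict distributive law, then the conditions of Theorem~\ref{thm:main} hold if and only if $\T$ is unary.
\item If $\T$ is affine, they hold if and only if $\T$ is isomorphic to $\Id$, to $\beta$, or to $\beta_\kappa$ for a strongly compact $\kappa$. Hence $\Id$ and $\beta$ are the only affine examples if and only if there is no strongly compact cardinal.
\item The Yang--Baxter equation holds for $\lambda^{\T/\Pw}$, $\lambda^{\T/\Pw}$ and $\lambda^{\Pw/\Pw}$ if and only if $\T$ is unary.
\end{enumerate}
\end{cor}
\begin{proof}
(1) If $\T$ is accessible then so is $\Ta$. For compact $\kappa$ the functor $\beta_\kappa$ is not accessible, since every regular $\theta\ge\kappa$ carries a $\kappa$-complete ultrafilter containing all final segments. If $\lambda^{\T/\Pw}$ is strict, all subsets are closed, so $\Ta=\Id$.

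(2) The only affine unary monad is $\Id$, and each listed $\beta_\kappa$ qualifies by Proposition~\ref{prop:examples}. For strongly compact $\kappa$, the monad $\beta_\kappa$ differs from $\beta$ on $\omega$ and from $\Id$ on $\kappa$.

(3) By \cite[Thm.~3.3]{Ari}, the equation says that $\lambda^{\Pw/\Pw}$ has a lifting compatible both with closure ($\pi$) and with the inclusion of closed sets ($\iota$). The latter forces every subset of every algebra to be closed \cite[Prop.~3.4]{Ari}. So $\Ta=\Id$, and $\T$ is unary by Theorem~\ref{thm:main}. Conversely, for unary $\T$ both $\pi$ and $\iota$ are identities, and condition (4) of Theorem~\ref{thm:main} suffices.
\end{proof}

\subsection{No-go Theorems without Monotonicity}

Table~\ref{tab} collects some instances of Theorem~\ref{thm:main}. Condition (U) fails in its second row because of the binary join, the midpoint or the product.

\begin{table}[h]
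\centering
\begin{tabular}{|l|c|c|c|}
\hline
Category of algebras & (U) & (C) & Laws $\LP\,\LP\Rightarrow\LP\,\LP$\\
\hline
$\cat{Set}$, $M$-sets, $\cat{KHaus}$, compact $M$-spaces & yes & yes & 2\\
$\cat{JSL}$, $\cat{Conv}$, $\cat{Mon}$, $\cat{CMon}$ & no & not needed & 1\\
Example~\ref{ex:retraction} & yes & no & 1\\
\hline
\end{tabular}
\medskip
\caption{Number of weak distributive laws of $\LP$ over itself.}\label{tab}
\end{table}

The other negative results of \cite[Table~1]{Ari} can be strengthened as well.

\begin{cor}\label{cor:nogo}
In $\cat{Mon}$ and $\cat{CMon}$, the lifted multiset and distribution monads have no weak distributive law over $\LP$ or over $\LPs$. The same holds for the lifted semimodule monads on $\cat{Mon}$ that appear in \cite[Table~1]{Ari}. In both categories, the only weak distributive law of $\LP$ over $\LPs$ is the trivial one.
\end{cor}
\begin{proof}
By \cite[Table~1]{Ari}, none of these pairs has a monotone law. Apply Theorem~\ref{thm:accessible} for the first two claims. For the last, apply Theorem~\ref{thm:dichotomy}, noting that $\Ta=\Id$.
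\end{proof}

\begin{rem}\label{rem:radon}
The remaining negative entry over $\LP$ concerns the Radon monad $\mathsf R$ and the Vietoris monad $\mathsf V$, and here connectedness is enough. A weak law would give a continuous map from $\mathsf{RV}1\cong[0,1]$ to $\mathsf{VR}1\cong2$. It sends $\delta_{\{*\}}$ to the non-empty set, by the unit axiom. It sends $\delta_\es$ to $\es$, by naturality along $\es\to1$. So there is no such law.
\end{rem}

\section{Conclusion}

The lifted powerset monad has at most one non-trivial weak distributive law over itself, and conditions (U) and (C) say exactly when it exists. This explains the rarity observed in~\cite{Ari}. For accessible monads, any operation that depends on more than one argument rules the law out. For affine monads, the only non-trivial operations allowed are ultrafilter limits.

Two questions remain open. First, for non-affine monads with $\Ta\cong\beta_\kappa$ we have an exact criterion but no explicit list; Proposition~\ref{prop:examples} and Example~\ref{ex:retraction} show that both answers occur there. Second, we have not classified the non-monotone laws over $\LPs$ when $\Ta2\neq2$. By Remark~\ref{rem:jsl}, non-trivial ones exist in $\cat{JSL}$, and we do not know whether they do in $\cat{Conv}$.

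\end{document}
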